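\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\ogw}{OGW}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ks}{\mathfrak{ks}}
\newcommand{\E}{\mathcal{E}}
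\newcommand{\mI}{\mathcal{I}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\half}{\tfrac12}

\title[Polar bounding cochains and open WDVV]{Polar bounding cochains and a closed formula for the open Gromov--Witten invariants of even-dimensional spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kosloff's non-commutative open WDVV equations hold for bulk classes whose integral over the Lagrangian vanishes. We extend them to all of big quantum cohomology for every even-dimensional Lagrangian rational cohomology sphere. The obstruction to the remaining bulk deformation is cancelled by giving the bounding cochain a simple pole in the boundary variable.

The extended equations can be solved. The derivative of the superpotential is the inverse function of a series of closed descendant invariants with one insertion of the class of the Lagrangian. Thus the open Gromov--Witten invariants, with any number of boundary point constraints, are given by an explicit formula in closed invariants, with no open initial value.

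We also extend the boundary characters to all bulk variables, and identify their discriminant with the invariants with three boundary constraints. For the real locus of an even-dimensional quadric, the invariants without interior constraints are obtained by inverting a hypergeometric series. In dimension two this gives a closed formula for the Welschinger invariants of the ellipsoid with real point constraints.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Since the work of Kontsevich and Manin~\cite{KM}, rational curves have been counted by solving the WDVV equations from a few initial values. The same strategy applies to disks with boundary on a Lagrangian $L\subset X$. Solomon and Tukachinsky~\cite{ST2,ST3} collect disk counts in a superpotential $\Omega$, using the bounding cochains of Fukaya--Oh--Ohta--Ono~\cite{FOOO}, and prove that it satisfies the open WDVV equations. Computations with these equations start from the closed invariants of $X$ together with some disk counts found by hand~\cite{ST3,HT,Chiang}.

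When $n=\dim L$ is even, the variable $s$ that records boundary point constraints is odd. Kosloff and Solomon~\cite{KS} obtain invariants with arbitrarily many such constraints by dropping the relation $s^2=0$. Kosloff~\cite{Kos} proves open WDVV equations for these invariants. He uses them to give a recursion for the real quadric of even dimension $n>2$, whose open input is the count of conics through three points.

These equations involve only bulk classes $\gamma$ for which
\[
 \tau=\int_L\gamma
\]
vanishes. The reason is an obstruction. Integrating the Maurer--Cartan equation over $L$ expresses $\tau$ as a sum of graded commutators, and in the coefficient ring of~\cite{KS,Kos} every graded commutator is divisible by $s^2$. An even-dimensional Lagrangian sphere has nonzero self-intersection, so the direction $p=\operatorname{PD}[L]$ is always excluded.

In this paper we remove the restriction. Once $s$ is inverted, $\tau$ becomes a commutator:
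\[
 \Bigl[s,\frac{\tau}{2s}\Bigr]=\tau .
\]
We therefore add the term $-\frac{\tau}{2s}\,1_L$ to the bounding cochain, and call the result a \emph{polar} bounding cochain. By the unit axiom, this term enters only the classical product. It cancels the obstruction and adds the pole $-\tau^2/4s$ to the superpotential. The resulting superpotential satisfies the open WDVV equations in every direction of $H^*(X;\R)$.

The pole supplies the initial condition that was missing. Put $\lambda=d\Omega/ds$. The open WDVV equations say that the inverse function $s(\lambda)$ solves a linear system whose coefficients are closed invariants, and the pole determines its behavior at $\lambda=\infty$. We obtain
\[
 s=\frac12\sum_{k\ge0}\frac{(2k-1)!!}{2^k}\,
 \langle\!\langle\psi^kp,1\rangle\!\rangle\,\lambda^{-k-1/2},
\]
where the double brackets are genus-zero closed descendant series. Lagrange inversion then gives all the open invariants. No monotonicity or semisimplicity is assumed.

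The closest earlier results are as follows. For $[L]\ne0$, Solomon and Tukachinsky express the invariants with one boundary constraint through closed invariants~\cite[Corollary~1.5]{ST3}. Kosloff relates the invariants with three boundary constraints to the quantum square of $p$. For general spheres this relation leaves a factor undetermined, and for the quadric he fixes the factor by a direct count~\cite[Sections~6 and~7]{Kos}. Both statements are recovered from the first terms of our formula. Hugtenburg~\cite{Hug} develops a different route to open invariants, for null-homologous Lagrangians, through the Fukaya category.

Several of our ingredients come from the theory of Frobenius manifolds. Dubrovin constructs a superpotential by inverting a period~\cite[Appendix~I]{Dub}. The relation between such superpotentials and open WDVV is studied in~\cite{Alc,Alm}. Basalaev and Buryak~\cite{BB} found a solution of open WDVV for the singularity $D_N$ that is odd in $s$ and has a simple pole with quadratic residue. Their solution is the model for the shape of ours, and for the two-variable potential in Theorem~\ref{thm:character}. Our contribution is to produce such a pole from a bounding cochain and to identify the period.

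The paper is organized as follows. Section~\ref{sec:maps} recalls the identities satisfied by the structure maps. Section~\ref{sec:polar} constructs polar bounding cochains. Section~\ref{sec:wdvv} proves the open WDVV equations, and Section~\ref{sec:period} solves them. Section~\ref{sec:character} constructs the characters, and Section~\ref{sec:quadric} treats the quadric. Appendix~\ref{app:convergence} proves convergence of the insertion sums.

\subsection{Geometric setting and notation}

\subsubsection{Differential forms and curve classes}
We keep the conventions of~\cite[Section~1.2]{Kos}. Thus $(X,\omega)$ is a closed symplectic manifold of dimension $2n$, and $i:L\hookrightarrow X$ is a closed, connected, oriented Lagrangian with a relative spin structure $\mathfrak s$. Throughout, $n\ge2$ is \emph{even}. The group $\Pi$ is a quotient of $H_2(X,L;\Z)$ to which area and Maslov index descend. Its zero element is $\beta_0$, and $\varpi:H_2(X;\Z)\to\Pi$ is the natural map.

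Let $p=\operatorname{PD}[L]$ and $\chi=\int_Lp$. We call $L$ a \emph{rational cohomology sphere} if $H^*(L;\R)\simeq H^*(S^n;\R)$. In that case $\chi=2(-1)^{n/2}$; see~\cite[Lemma~5.6]{HT}.

\subsubsection{Coefficients}\label{sssec:coefficients}
Let $\Lambda$ be the Novikov ring of~\cite{Kos}. It consists of real series in monomials $T^\beta$ of degree $\mu_L(\beta)$, with $\omega(\beta)>0$ unless $\beta=\beta_0$.

Let $U\subset H^*(X;\R)$ be a graded subspace that contains $1$ and $[\omega]$, and on which $\int_L$ is not zero. Odd classes are allowed. Choose closed forms $\Delta_0=1,\Delta_1=\omega,\ldots,\Delta_N$ that represent a homogeneous basis of $U$ and satisfy $\int_L\Delta_j=\delta_{jN}$. We identify classes in $U$ with their representatives in the span of the $\Delta_j$. Put
\[
 Q=\Lambda[[t_0,\ldots,t_N]],\qquad |t_j|=2-|\Delta_j|,\qquad
 \gamma=\sum_jt_j\Delta_j,\qquad \tau=\int_L\gamma=t_N,
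\]
with the $t_j$ graded commutative. Let $s$ have degree $1-n$, and put
\[
 R^+=Q\otimes\R\langle s\rangle,\qquad R=Q\otimes\R\langle s,s^{-1}\rangle .
\]
Tensor products are graded, and are completed for the valuation $\nu(T^\beta t^Is^k)=\omega(\beta)+|I|$. Let $\mI\subset R$ be the ideal of elements of positive valuation.

Since $s$ is odd, $[s,s^{2k-1}]=2s^{2k}$ for all $k\in\Z$. So the graded center of $R$ and the span of the graded commutators are both equal to $Z=Q\otimes\R[s^{\pm2}]$. Hence
\begin{equation}\label{eq:hh0}
 HH_0(R)=R/[R,R]\simeq Zs,\qquad\text{and $Q$ maps to zero in $HH_0(R)$.}
\end{equation}
Series in $s^{\pm1}$ with coefficients in the even part $Q^{\ev}$ of $Q$ commute in the ordinary sense. For such series a prime denotes the ordinary derivative $d/ds$. The even derivation $\E$ of $R$ given by $\E|_Q=0$ and $\E s=s$ acts on them as $s\,d/ds$.

A vector field $u\in U\otimes Q$ defines a derivation $\partial_u$ with $\partial_u\gamma=u$ and $\partial_us=0$. We state identities for \emph{even} vector fields. This loses nothing: we may adjoin three auxiliary odd constants and multiply each odd class by one of them.

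\subsubsection{Operations}
We use the disk operations $\q_{k,l}$ and $\q_{-1,l}$, the sphere operations $\q_{\emptyset,l}$, and the geodesic operations of Solomon and Tukachinsky~\cite{ST1,ST3}. Our standing assumptions are those of~\cite{Kos}. Either the moduli spaces satisfy the regularity conditions of~\cite[Section~1.2.3]{Kos}, as they do for quadrics, or one is given operations on differential forms satisfying the axioms and geodesic identities of~\cite[Section~3.1]{Kos}. See Hirschi and Hugtenburg~\cite{HH} for a virtual construction of the theory for general $(X,L)$.

The operations and the pairing $\langle a,a'\rangle=(-1)^{|a'|}\int_La\wedge a'$ extend to $A^*(L)\otimes R$ by the Koszul rule of~\cite[Appendix~A]{Kos}. Coefficients are multiplied in the order of the inputs, and scalar values lie in $HH_0(R)$. If $x$ is an $n$-form with $\int_Lx=1$, then $\langle1,xs\rangle=-s$.

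\subsubsection{Polar bounding pairs}
Put
\[
 \sigma=-\frac{\tau}{2s}\in R,\qquad |\sigma|=1 .
\]

\begin{dfn}\label{dfn:polar}
A \emph{polar bounding pair} over $U$ is a pair $(\gamma,b)$ with $b=b_++1_L\sigma$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $b_+\in A^*(L)\otimes R^+$ has degree one, and $b_+\equiv xs\pmod{\mI}$ for an $n$-form $x$;
\item $\langle1,b\rangle=-s$;
\item $\sum_{k,l\ge0}\frac1{l!}\q_{k,l}(b^{\otimes k};\gamma^{\otimes l})=1_Lc$ for some $c\in Z$.
\end{enumerate}
Its \emph{superpotential} is
\[
 \Omega=\sum_{k,l\ge0}\frac{\langle\q_{k,l}(b^{\otimes k};\gamma^{\otimes l}),b\rangle}{l!\,(k+1)}
 +\sum_{l\ge0}\frac1{l!}\q_{-1,l}(\gamma^{\otimes l})\in HH_0(R).
\]
\end{dfn}

The superpotential has odd degree $3-n$. By~\eqref{eq:hh0}, it is a series in odd powers of $s$ with coefficients in $Q^{\ev}$. We show in Lemma~\ref{lm:derivatives} that
\begin{equation}\label{eq:expansion}
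 \Omega=-\frac{\tau^2}{4s}+\sum_{k\ge1\text{ odd}}\Omega_k\frac{s^k}{k!},\qquad \Omega_k\in Q .
\end{equation}
Write
\[
 \lambda=\Omega',\qquad \lambda_u=\partial_u\lambda,\qquad \Omega_{uv}=\partial_u\partial_v\Omega,
\]
where the last formula is for constant $u,v$ and is extended $Q$-bilinearly.

\subsubsection{The quantum product and the period of $L$}
Let $\star$ be the big quantum product at the point $\gamma$, with the signs $(-1)^{w_{\mathfrak s}(A)}$ as in~\cite{ST3,Kos}. For $k\ge0$, define the closed descendant series
\[
 P_k=\langle\!\langle\psi^kp,1\rangle\!\rangle
 =\sum_{A,l}(-1)^{w_{\mathfrak s}(A)}\frac{T^{\varpi(A)}}{l!}\GW_A(\psi^kp,1,\gamma^{\otimes l})\in Q,
\]
omitting unstable terms. Then $P_0=\tau$ and $P_1=\langle\!\langle p\rangle\!\rangle$. Lemma~\ref{lm:closed} characterizes the $P_k$ in terms of $\star$ alone; in the axiomatic setting, this characterization serves as their definition. With $(a)_k=a(a+1)\cdots(a+k-1)$, the \emph{period of $L$} is
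\[
 \mathcal P(z)=\frac12\sum_{k\ge0}(\half)_k\,P_k\,z^{2k+1}.
\]

\subsection{Results}

\subsubsection{Existence of polar bounding pairs}

\begin{thm}[Existence]\label{thm:existence}
If $L$ is a rational cohomology sphere, there is a polar bounding pair over $U=H^*(X;\R)$.
\end{thm}

Choose the forms $\Delta_j$, $0<j<N$, to vanish on $L$. At $\tau=0$ the pair that we construct is then a point-like bounding pair in the sense of~\cite{KS,Kos}, with $\int_Lb=s$. Such a pair is unique up to gauge equivalence, and its superpotential is gauge invariant~\cite[Theorems~1 and~2]{KS}. So the open Gromov--Witten invariants of those papers, in the sign convention of~\cite{Kos}, are
\begin{equation}\label{eq:ogw}
 \ogw_{\beta,k}(A_1,\ldots,A_l)=[T^\beta]\,\partial_{A_l}\cdots\partial_{A_1}\Omega_k\big|_{t=0},\qquad \textstyle\int_LA_j=0,
\end{equation}
for odd $k$. They vanish for positive even $k$.

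\subsubsection{Open WDVV equations in all directions}
The next three theorems apply to any even-dimensional $L$ under the following assumptions.
\begin{enumerate}[label=\textup{(A.\arabic*)}]
\item $U\otimes Q$ is closed under $\star$.
\item $(\gamma,b)$ is a polar bounding pair over $U$.
\end{enumerate}
For a rational cohomology sphere, both hold with $U=H^*(X;\R)$. Remark~\ref{rem:group} gives further examples.

\begin{thm}[Open WDVV]\label{thm:wdvv}
For all even $u,v,w\in U\otimes Q$,
\begin{align}
 \lambda_{u\star v}+\lambda'\,\Omega_{uv}&=\lambda_u\lambda_v,\label{eq:wdvv1}\\
 \Omega_{u\star v,\,w}+\Omega_{uv}\,\lambda_w&=\Omega_{w\star v,\,u}+\Omega_{wv}\,\lambda_u.\label{eq:wdvv2}
\end{align}
\end{thm}

Setting $\tau=0$ and taking $u,v,w$ with zero integral over $L$ gives the equations of~\cite[Theorem~1.1]{Kos} for the restricted pair. The new equations are those with $\tau\ne0$ or with a direction transverse to $\{\tau=0\}$.

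\subsubsection{The closed formula}
By~\eqref{eq:expansion}, $\lambda=\tau^2/4s^2+O(1)$. So there is a unique series $\lambda^{-1/2}\in Q[\tau^{-1}][[s]]$ with leading term $2s/\tau$.

\begin{thm}[Period formula]\label{thm:period}
We have
\[
 s=\mathcal P(\lambda^{-1/2}).
\]
Equivalently, $\Omega_1=P_1/\tau$, and for $j\ge1$,
\begin{equation}\label{eq:lagrange}
 \Omega_{2j+1}=-2^{2j+1}(2j-1)!\;[z^{j+1}]\Bigl(\sum_{k\ge0}(\half)_k\,P_k\,z^k\Bigr)^{-2j}.
\end{equation}
\end{thm}

For example,
\[
 \Omega_3=\frac{12\tau P_2-6P_1^2}{\tau^4}.
\]
The right side of~\eqref{eq:lagrange} is a polynomial in $P_0,\ldots,P_{j+1}$ divided by $\tau^{3j+1}$. It is part of the theorem that the division is exact. Combining this with~\eqref{eq:ogw} gives the following.

\begin{cor}\label{cor:determined}
Let $L$ be an even-dimensional rational cohomology sphere. Every invariant $\ogw_{\beta,k}(A_1,\ldots,A_l)$ with $k\ge1$ is given by an explicit polynomial in genus-zero closed invariants of $X$. These invariants depend on $L$ only through $[L]$, $w_{\mathfrak s}$ and $\varpi$, and they vanish unless $\beta\in\im\varpi$.
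\end{cor}

By~\cite[Theorem~4]{KS}, the case $n=2$ expresses the Welschinger invariants~\cite{Wel} of a spherical real component, with at least one real point constraint, through closed invariants.

\subsubsection{Characters of big quantum cohomology}
Introduce even variables $r,y$ of degrees $2-2n$ and $n$, and put
\[
 F=\sum_{j\ge0}\Omega_{2j+1}\frac{r^j}{(2j)!}+\tau y-ry^2,\qquad
 \Jac(F)=Q[[r]][y]/(F_r,F_y).
\]
The following map is analogous to the Kodaira--Spencer map of~\cite{FOOOtoric}.

\begin{thm}[Characters]\label{thm:character}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The map $\ks:(U\otimes Q,\star)\to\Jac(F)$, $\ks(u)=[\partial_uF]$, is a unital homomorphism of $Q$-algebras.
\item If $c_1(TX)\in U$, the Euler element $E=c_1(TX)+\sum_j(1-\half|\Delta_j|)t_j\Delta_j$ satisfies $\ks(E)=[F]$.
\item Let $\Lambda'$ be a commutative $\Lambda$-algebra containing a unit $y_0$ with $2y_0^2=\Omega_3|_{t=0}$. Then $F$ has two formal critical points over $\Lambda'[[t]]$, through $(r,y)=(0,\pm y_0)$. Evaluating $\ks$ at them gives two distinct characters $\mathcal L_\pm:U\otimes Q\to\Lambda'[[t_0,\ldots,t_N]]$.
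\item Let $L$ be a rational cohomology sphere and $U=H^*(X;\R)$. At $\tau=0$, write $p\star p=\alpha+ap$ with $\int_L\alpha=0$, and put $D=\partial_\alpha\Omega_1$. Then
\[
 a^2+4D=8\,\Omega_3 .
\]
\end{enumerate}
\end{thm}

The characters of~\cite[Theorem~1.4]{Kos} are defined only at $\tau=0$. Part~(c) retains this variable. The quantity $a^2+4D$ is the discriminant considered in~\cite[Section~1.4.1]{Kos}, where part~(d) is obtained for quadrics with $n>2$. Part~(d) parallels the formula of Biran and Membrez~\cite[Theorem~7.A]{BM} for their Floer-theoretic discriminant. According to~\cite{Kos}, a comparison with that discriminant is forthcoming in work of Bar-Lev; we do not make one here.

\subsubsection{The even quadric}\label{sssec:quadric}
Let $X\subset\CP^{n+1}$ be the quadric $z_0^2+\cdots+z_n^2=z_{n+1}^2$, with $n\ge2$ even, and let $L\simeq S^n$ be its real locus with its spin structure. Then $\Pi=\Z$ and $\Lambda=\R[[q]]$ with $|q|=2n$. Let $h$ be the hyperplane class and $\varepsilon=(-1)^{n/2+1}$. At $t=0$, the quantum product is given by
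\begin{equation}\label{eq:small}
\begin{gathered}
 h\star h^j=h^{j+1}\quad(j\le n-2),\qquad h\star h^{n-1}=h^n+2q,\qquad h\star h^n=2qh,\\
 h\star p=0,\qquad p\star p=\varepsilon(2q-h^n);
\end{gathered}
\end{equation}
see~\cite{Bea,HT}. Define
\[
 S_n(\xi)=\sum_{m\ge0}2^{(n-3)m}\,\bigl((2m-1)!!\bigr)^{n+1}\frac{(nm)!}{m!}\cdot\frac{\xi^{2nm+1}}{(2nm+1)!},
\]
and let $S_n^{-1}$ be its compositional inverse.

\begin{thm}[The quadric]\label{thm:quadric}
The invariants without interior constraints are given by
\[
 \sum_{m\ge0}\ogw_{1+(n-1)m,\;3+2nm}\,\frac{s^{2nm+2}}{(2nm+2)!}=\varepsilon\,S_n^{-1}(s)^2 .
\]
They are even integers, and all other invariants without interior constraints vanish. Moreover, the characters $\mathcal L_\pm$ of the full big quantum cohomology take values in $Q[\zeta]$, where $\zeta^2=\varepsilon q$.
\end{thm}

The last statement supplies the extension left open in~\cite[Section~7.4]{Kos}. The case $n=2$ is excluded in~\cite{Kos}. Here it reads
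\[
 S_2(\xi)=\sum_{m\ge0}\bigl((2m-1)!!\bigr)^4\frac{\xi^{4m+1}}{(4m+1)!}.
\]
By~\cite[Theorem~4]{KS}, the Welschinger invariant of the ellipsoid in bidegree $(d,d)$, with $4d-1$ real points, is up to sign the coefficient of $s^{4d-2}/(4d-2)!$ in $\half S_2^{-1}(s)^2$. The first coefficients are
\[
 1,\quad -6,\quad 576,\quad -294336,\quad 493848576 .
\]
Recursions for Welschinger invariants are given in~\cite{HS,Chen}.

\subsection{Directions for future research}

\subsubsection{Other Lagrangians}
For a general even-dimensional $L$, assumption (A.2) is stronger than the existence of a point-like pair at $\tau=0$. We do not know a criterion for such a pair to extend to a polar one. In particular, we do not treat the real setting of~\cite[Theorem~3]{KS} when $L$ is not a rational cohomology sphere.

\subsubsection{Odd quadrics and integrality}
The series $S_n$ also makes sense for odd $n$. For $n=3$ and $n=5$, the first three coefficients of $S_n^{-1}(s)^2$, normalized as above, agree up to sign with the table of Hugtenburg and Tukachinsky~\cite{HT}. We have not proved the odd case. The integrality in Theorem~\ref{thm:quadric} agrees with the conjecture on denominators in~\cite{Chiang}. It would be interesting to deduce that conjecture for all even-dimensional spheres from~\eqref{eq:lagrange}.

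\section{Structure maps}\label{sec:maps}

This section lists the results that we quote. Let $b\in A^*(L)\otimes R$ be odd with $b\equiv xs\pmod\mI$ for an $n$-form $x$. Inserting $b$ and $\gamma$ in all possible ways gives the deformed operations $\q_{k,l}^{\gamma,b}$, $\q_{-1,l}^{\gamma,b}$ and $\q_{\emptyset,l}^\gamma$ of~\cite[Appendix~B]{Kos}. In particular, $\Omega=\q_{-1,0}^{\gamma,b}$. Put $\m_k=\q_{k,0}^{\gamma,b}$.

The sums converge by Appendix~\ref{app:convergence}. The identities among the undeformed operations are multilinear, and their extension by the Koszul rule uses only associativity of the coefficient ring and cyclicity of the trace. So they hold over $R$, and so do their deformed versions.

\subsection{The disk operations}
We use the following consequences of~\cite[Definition~3.1 and Appendices~A, B]{Kos}. A superscript $\beta$ denotes the undeformed operation of class $\beta$.

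\begin{enumerate}[label=\textup{(Q\arabic*)}]
\item\label{Q:zero} \emph{Zero energy.} The only nonzero disk operations of class $\beta_0$ are $\q_{1,0}^{\beta_0}=d$, $\q_{0,1}^{\beta_0}=-i^*$, and
\[
 \q_{2,0}^{\beta_0}(a_1r_1,a_2r_2)=(-1)^{|a_1|+|r_1|(|a_2|-1)}\,a_1\wedge a_2\;r_1r_2 .
\]
\item\label{Q:unit} \emph{Unit.} Except for $\q_{2,0}^{\beta_0}$, each $\q_{k,l}^\beta$ vanishes when a boundary input lies in $1_LR$.
\item\label{Q:top} \emph{Top degree.} Except for $\q_{2,0}^{\beta_0}$ and $\q_{0,1}^{\beta_0}$, the output of each $\q_{k,l}^\beta$ has zero integral over $L$.
\item\label{Q:structure} \emph{Structure equations.} We have $\m_1(\m_0)=0$, and
\[
 \q_{0,1}^{\gamma,b}(d\eta)=\m_1\bigl(\q_{0,1}^{\gamma,b}(\eta)\bigr)+(-1)^{|\eta|}\q_{1,1}^{\gamma,b}(\m_0;\eta).
\]
\item\label{Q:cyclic} \emph{Symmetry.} The operations are graded symmetric in the interior inputs and cyclic in the boundary inputs. In particular, $\langle\m_1a,a'\rangle=\langle\m_1a',a\rangle$ for odd $a,a'\in A^*(L)\otimes R$.
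\item\label{Q:divisor} \emph{Divisor and fundamental class.} Inserting $\omega$ in a disk operation of class $\beta$ multiplies it by $\omega(\beta)$. Inserting $1_X$ gives zero, except that $\q_{0,1}^{\beta_0}(1_X)=-1_L$.
\end{enumerate}

\subsection{The geodesic operations}
Let $u,v\in A^*(X)\otimes Q$ be closed and even. We need two of the deformed geodesic operations of~\cite[Section~3]{ST3},
\[
 \g_u(a)=\q^{\gamma,b}_{1,1;2_{0,1},1}(a;u),\qquad \h(u,v)=\q^{\gamma,b}_{0,2;1_0,2}(u,v).
\]
In $\g_u(a)$, the interior point carrying $u$ lies on the hyperbolic geodesic from the output to the boundary point carrying $a$. In $\h(u,v)$, the output and the interior points carrying $u$ and $v$ lie on a geodesic, in this order. The map $\g_u$ preserves parity and is linear over even central elements. The element $\h(u,v)$ is odd.

\begin{prop}[Solomon--Tukachinsky]\label{prop:geodesic}
Suppose $\m_0=1_Lc$ with $c\in Z$. For every odd $a\in A^*(L)\otimes R$,
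\begin{align}
 \g_u(\m_1a)&=\pm\m_1\g_u(a),\tag{G1}\label{G1}\\
 \m_1\h(u,v)&=\pm\g_u\bigl(\q_{0,1}^{\gamma,b}(v)\bigr)\pm\q_{0,1}^{\gamma,b}\bigl(\q_{\emptyset,2}^\gamma(u,v)\bigr),\tag{G2}\label{G2}\\
 \g_u(1_L)&=\pm\q_{0,1}^{\gamma,b}(u),\tag{G3}\label{G3}\\
 \langle1,\g_u(a)\rangle&=\pm\langle\q_{0,1}^{\gamma,b}(u),a\rangle,\tag{G4}\label{G4}\\
 \langle1,\h(u,v)\rangle&=\pm\q_{-1,2}^{\gamma,b}(u,v).\tag{G5}\label{G5}
\end{align}
Each sign depends only on $n$.
\end{prop}

These are the structure equations and the unit and cyclic identities of~\cite[Propositions~3.1--3.5, Lemmas~3.7--3.15 and~3.17, and Corollary~3.16]{ST3}, for inputs of fixed parity. They are among the identities used with non-commutative coefficients in~\cite[Appendix~D]{Kos}.

We recall their geometric meaning. The first two list the boundary strata of the geodesic moduli spaces. The stratum in which a bubble carries no constrained point inserts $\m_0$ away from the geodesic, and it contributes zero because $\m_0$ is a multiple of the unit. In~\eqref{G2}, the other strata arise when a disk bubble carries both $u$ and $v$, when it carries only $v$, and when the two points collide. The last three identities hold because an endpoint of a geodesic is determined by two other points on it, so forgetting that endpoint has degree $\pm1$.

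We will not need the individual signs. The three combinations of them that matter are determined in Lemma~\ref{lm:signs}.

\section{Polar bounding cochains}\label{sec:polar}

\subsection{Shifting by the unit}

\begin{lm}\label{lm:shift}
Let $b_+=\sum_ja_jr_j$ be odd with $b_+\equiv xs\pmod\mI$, where $a_j\in A^*(L)$ and $r_j\in R^+$. Let $b=b_++1_L\sigma$. Then
\[
 \q_{0,0}^{\gamma,b}=\q_{0,0}^{\gamma,b_+}+\sum_j(-1)^{|r_j|}a_j[\sigma,r_j]-1_L\frac{\tau^2}{4s^2},
\]
and $[\sigma,r_j]\in R^+$. For even $c\in R$,
\[
 \m_1(1_Lc)=\sum_ja_j[c,r_j]+1_L[c,\sigma].
\]
\end{lm}
\begin{proof}
By~\ref{Q:unit}, a multiple of $1_L$ enters only through $\q_{2,0}^{\beta_0}$. Since $|a_j|+|r_j|$ is odd, \ref{Q:zero} gives
\[
 \q_{2,0}^{\beta_0}(1_L\sigma,a_jr_j)=(-1)^{|r_j|}a_j\sigma r_j,\qquad
 \q_{2,0}^{\beta_0}(a_jr_j,1_L\sigma)=-a_jr_j\sigma,
\]
and $\q_{2,0}^{\beta_0}(1_L\sigma,1_L\sigma)=-1_L\sigma^2$. This proves the first formula, and the second is proved in the same way. Finally, $[\sigma,s^k]$ is zero for even $k$ and equals $-\tau s^{k-1}$ for odd $k$.
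\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Choose a metric of volume one on $L$, with volume form $x$. The harmonic forms are $\mathcal H=\R1\oplus\R x$. Let $K=\im d^*$, and let $G$ be $d^*$ composed with the Green operator. Then
\[
 \im G=K,\qquad \ker G=\mathcal H\oplus K,\qquad Gd|_K=\operatorname{Id}.
\]
The Hodge star takes $\mathcal H\oplus K$ to closed forms, which are orthogonal to $K$. Hence
\begin{equation}\label{eq:isotropic}
 \int_La\wedge a'=0\qquad(a\in K,\ a'\in\mathcal H\oplus K).
\end{equation}
Extend $G$ to $A^*(L)\otimes R$ by acting on the first factor. Fix $\hbar\in(0,1]$ smaller than the area of every class $\beta\ne\beta_0$ that carries a nonzero operation.

Let $M(a)=\q_{2,0}^{\beta_0}(xs,a)+\q_{2,0}^{\beta_0}(a,xs)$. This depends only on the $0$-form part of $a$, and $GM$ takes values in $(n-1)$-forms. Since $n\ge2$, we have $(GM)^2=0$. So $1+GM$ has inverse $1-GM$.

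For odd $\hat b\in A^*(L)\otimes R^+$ with $\nu(\hat b)\ge\hbar$, write
\[
 \q_{0,0}^{\gamma,xs+\hat b}=d\hat b+M(\hat b)+\mathcal N(\hat b).
\]
Since $x\wedge x=0$, the remainder $\mathcal N(\hat b)$ consists of $-i^*\gamma$, $\q_{2,0}^{\beta_0}(\hat b,\hat b)$, and terms of positive energy. Thus $\nu(\mathcal N(\hat b))\ge\hbar$, and $\mathcal N$ raises the valuation of differences by at least $\hbar$. Therefore
\begin{equation}\label{eq:fixed}
 \hat b=-(1-GM)G\,\mathcal N(\hat b)
\end{equation}
has a unique solution. It lies in $K\otimes R^+$ and has degree one. Put $b_+=xs+\hat b$ and $b=b_++1_L\sigma$. Since $K$ contains no $n$-forms, $\int_Lb=s$. So conditions (a) and (b) of Definition~\ref{dfn:polar} hold.

Equation~\eqref{eq:fixed} says that $G\q_{0,0}^{\gamma,b_+}=0$. The additional terms in Lemma~\ref{lm:shift} lie in $(\mathcal H\oplus K)\otimes R$. Hence $G\m_0=0$, that is,
\[
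 \m_0=1_Lc+xc_n+o,\qquad c,c_n\in R,\quad o\in K\otimes R .
\]
By~\ref{Q:top} and~\eqref{eq:isotropic},
\[
 c_n=\int_L\m_0=\int_L\q_{2,0}^{\beta_0}(b,b)-\tau=-(s\sigma+\sigma s)-\tau=0 .
\]

Now~\ref{Q:structure} gives $\m_1(1_Lc)+\m_1(o)=0$. Integrate this over $L$. The second term gives zero by~\ref{Q:top} and~\eqref{eq:isotropic}. The first gives $[c,s]$ by Lemma~\ref{lm:shift}. So $c$ commutes with $s$, and hence $c\in Z$. It follows that $\m_1(1_Lc)=0$, so $\m_1(o)=0$. Applying $G$, we obtain
\[
 o=-(1-GM)G\,(\m_1-d-M)(o).
\]
The operator $\m_1-d-M$ raises valuation by at least $\hbar$. Hence $o=0$, which proves condition~(c).
\end{proof}

\begin{rem}\label{rem:group}
In the regular setting, suppose a finite group $\Gamma$ acts on $X$, preserving $\omega$, the almost complex structure, $L$, its orientation and $\mathfrak s$, and acts trivially on $\Pi$. Suppose $[L]\ne0$ and $H^*(L;\R)^\Gamma\simeq H^*(S^n;\R)$. The same proof, with an invariant metric and invariant forms, gives a polar bounding pair over $U=H^*(X;\R)^\Gamma$. For example, let $L$ be a product of real loci of even quadrics, and let $\Gamma$ change the sign of $z_0$ in an even number of factors.
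\end{rem}

\section{The superpotential and open WDVV}\label{sec:wdvv}

Assume (A.1) and (A.2). In this section $\q_{0,1}$, $\q_{-1,1}$ and $\q_{-1,2}$ denote the operations deformed by $(\gamma,b)$. Put $e=\E b$ and $b_v=\partial_vb$. Let $E_\omega$ be the derivation with $E_\omega T^\beta=\omega(\beta)T^\beta$ that kills $s$ and the $t_j$.

\subsection{Derivatives of the superpotential}

\begin{lm}\label{lm:derivatives}
We have $\lambda=-c$, the expansion~\eqref{eq:expansion} holds, and $\partial_\omega\Omega=E_\omega\Omega$. For constant even $u,v$ and odd $a\in A^*(L)\otimes R$,
\begin{align}
 \q_{0,1}(v)&=-1_L\lambda_v-\m_1(b_v),\label{eq:d1}\\
 \langle\m_1a,e\rangle&=-s\lambda'\,\langle1,a\rangle,\label{eq:d2}\\
 \langle\q_{0,1}(u),e\rangle&=s\lambda_u,\label{eq:d3}\\
 \Omega_{uv}&=\q_{-1,2}(u,v)+\langle\q_{0,1}(u),b_v\rangle.\label{eq:d4}
\end{align}
Moreover, \eqref{eq:d3} holds for all even $u\in U\otimes Q$.
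\end{lm}
\begin{proof}
Let $\delta$ be $\E$ or $\partial_v$. We differentiate the insertion sums term by term. By~\ref{Q:cyclic}, the $k+1$ terms obtained from the copies of $b$ in a scalar operation are equal in $HH_0(R)$, and they cancel the factor $1/(k+1)$. Thus, as in~\cite[Section~5.3]{Kos},
\begin{align*}
 1_L\,\delta c&=\q_{0,1}(\delta\gamma)+\m_1(\delta b),\\
 \delta\Omega&=\q_{-1,1}(\delta\gamma)+\langle\m_0,\delta b\rangle
 =\q_{-1,1}(\delta\gamma)+c\,\delta\langle1,b\rangle,\\
 \delta\bigl(\q_{-1,1}(u)\bigr)&=\q_{-1,2}(u,\delta\gamma)+\langle\q_{0,1}(u),\delta b\rangle\qquad\text{if }\delta u=0 .
\end{align*}

Since $\langle1,b\rangle=-s$, the second identity gives $\E\Omega=-cs$ and $\partial_u\Omega=\q_{-1,1}(u)$. So $\lambda=-c$. By Lemma~\ref{lm:shift}, $\lambda-\tau^2/4s^2\in R^+$, which gives~\eqref{eq:expansion}.

The first identity gives~\eqref{eq:d1} and $\m_1(e)=-1_Ls\lambda'$. The latter and~\ref{Q:cyclic} give~\eqref{eq:d2}. The third identity gives~\eqref{eq:d3} for $\delta=\E$, which kills every $u\in U\otimes Q$, and~\eqref{eq:d4} for $\delta=\partial_v$.

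Finally, $E_\omega$ acts on the Novikov weights and on the copies of $b$. By~\ref{Q:divisor},
\[
 E_\omega\Omega=\q_{-1,1}(\omega)+c\,E_\omega\langle1,b\rangle=\partial_\omega\Omega.\qedhere
\]
\end{proof}

Denote the two terms on the right of~\eqref{eq:d4} by
\[
 A(u,v)=\q_{-1,2}(u,v),\qquad B(u,v)=\langle\q_{0,1}(u),b_v\rangle .
\]
Every summand of $A(u,v)$ has at least two interior inputs. By~\ref{Q:unit} and~\ref{Q:top}, the term $1_L\sigma$ does not contribute to it. So
\begin{equation}\label{eq:nopole}
 A(u,v)\text{ has no pole at }s=0 .
\end{equation}

\subsection{The geodesic relation}

\begin{lm}\label{lm:relation}
There are signs $\epsilon_1,\epsilon_2,\epsilon_3$, depending only on $n$, such that for constant even $u,v$,
\begin{equation}\label{eq:signed}
 \lambda_{u\star v}=\epsilon_1\lambda_u\lambda_v-\lambda'\bigl(\epsilon_2A(u,v)+\epsilon_3B(u,v)\bigr).
\end{equation}
\end{lm}
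\begin{proof}
We pair each of the three terms of~\eqref{G2} with $e$. By~\eqref{eq:d2} and~\eqref{G5},
\[
 \langle\m_1\h(u,v),e\rangle=-s\lambda'\langle1,\h(u,v)\rangle=\pm s\lambda'A(u,v).
\]

For the second term, use~\eqref{eq:d1}, then~\eqref{G1} and~\eqref{G3}, and then~\eqref{eq:d2}, \eqref{eq:d3} and~\eqref{G4}:
\begin{align*}
 \langle\g_u(\q_{0,1}(v)),e\rangle
 &=-\lambda_v\langle\g_u(1_L),e\rangle-\langle\g_u(\m_1b_v),e\rangle\\
 &=\pm\lambda_v\langle\q_{0,1}(u),e\rangle\pm\langle\m_1\g_u(b_v),e\rangle\\
 &=\pm s\lambda_u\lambda_v\pm s\lambda'B(u,v).
\end{align*}

For the third term, (A.1) gives $\q_{\emptyset,2}^\gamma(u,v)=u\star v+d\eta$ with $\eta\in A^*(X)\otimes Q$ odd. By~\ref{Q:structure} and~\ref{Q:unit}, $\q_{0,1}(d\eta)=\m_1\q_{0,1}(\eta)$. So~\eqref{eq:d2} and~\ref{Q:top} give
\[
 \langle\q_{0,1}(d\eta),e\rangle=-s\lambda'\langle1,\q_{0,1}(\eta)\rangle=s\lambda'\langle1,i^*\eta\rangle .
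\]
This vanishes by~\eqref{eq:hh0}, because $\int_Li^*\eta\in Q$. Hence, by~\eqref{eq:d3},
\[
 \langle\q_{0,1}(\q_{\emptyset,2}^\gamma(u,v)),e\rangle=s\lambda_{u\star v}.
\]
Substitute the three results in~\eqref{G2} and divide by $s$.
\end{proof}

\begin{lm}\label{lm:signs}
We have $\epsilon_1=\epsilon_2=\epsilon_3=1$.
\end{lm}
\begin{proof}
The signs depend only on $n$, so we may compute them for the quadric of Section~\ref{sssec:quadric}. Use the forms $1,\omega,\ldots,\omega^n$ and a representative of $p/\chi$, and the pair constructed in Section~\ref{sec:polar}. Let $\Phi$ be the closed potential, and denote its derivatives by subscripts. By~\eqref{eq:expansion},
\begin{equation}\label{eq:poles}
 \lambda'=-\frac{\tau^2}{2s^3}+O(s),\qquad
 \lambda_u=\frac{\tau\,\partial_u\tau}{2s^2}+\partial_u\Omega_1+O(s^2),\qquad
 \partial_{u\star v}\tau=\Phi_{uvp}.
\end{equation}

First take $u=v=1$. By~\ref{Q:divisor}, $\q_{0,1}(1_X)=-1_L$ and $A(1,1)=0$. Since $\langle1,b\rangle=-s$, we get $B(1,1)=0$, and~\eqref{eq:d3} gives $\lambda_1=1$. So $\epsilon_1=1$.

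Next take $u=v=p$. By~\eqref{eq:nopole}, $B(p,p)$ has the same polar part as $\Omega_{pp}$, namely $-\chi^2/2s$. The coefficient of $s^{-4}$ in~\eqref{eq:signed} is
\[
 0=\tfrac14\tau^2\chi^2-\epsilon_3\,\tfrac14\tau^2\chi^2 .
\]
So $\epsilon_3=1$.

For the last sign, take $u=\omega$ and $v=\omega^n$. Both vanish on $L$, so $\q_{0,1}(u)$ and $\q_{0,1}(v)$ are divisible by $q$. By~\eqref{eq:d3}, so are $\lambda_u$ and $\lambda_v$. Modulo $q$, equation~\eqref{eq:fixed} depends on $\gamma$ only through $i^*\gamma$, so $b_v$ is divisible by $q$ as well. Hence $B(u,v)$ and $\lambda_u\lambda_v$ are divisible by $q^2$, and~\eqref{eq:signed} becomes
\[
 \lambda_{u\star v}\equiv-\epsilon_2\lambda'\,\Omega_{uv}\pmod{q^2}.
\]
Comparing coefficients of $s^{-2}$ by means of~\eqref{eq:poles} gives
\begin{equation}\label{eq:sign1}
 \Phi_{uvp}\equiv\epsilon_2\,\tau\,\partial_u\partial_v\Omega_1\pmod{q^2}.
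\end{equation}
Now apply~\eqref{eq:signed} to the pair $(p,v)$. Neither $A(p,v)$ nor $\Omega_{pv}$ has a pole, so $B(p,v)$ has none. The coefficient of $s^{-2}$ gives
\begin{equation}\label{eq:sign2}
 \Phi_{pvp}\equiv\chi\,\partial_v\Omega_1\pmod\tau .
\end{equation}
Apply $\partial_p$ to~\eqref{eq:sign1} and $\partial_u$ to~\eqref{eq:sign2}, and set $t=0$. This gives
\[
 \Phi_{uvpp}|_{t=0}\equiv\epsilon_2\,\Phi_{uvpp}|_{t=0}\pmod{q^2}.
\]
By~\eqref{eq:small}, $p\star h^n=-2qp$ at $t=0$. By the divisor axiom, $\Phi_{uvpp}|_{t=0}$ is therefore a nonzero real multiple of $q$. So $\epsilon_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wdvv}]
For constant $u,v$, equation~\eqref{eq:wdvv1} follows from Lemmas~\ref{lm:relation} and~\ref{lm:signs} and~\eqref{eq:d4}. Both sides are $Q$-bilinear, so it holds in general.

Equation~\eqref{eq:wdvv2} follows by a standard argument; compare~\cite{Alc,BB}. Applying~\eqref{eq:wdvv1} twice gives
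\[
 \lambda_{(u\star v)\star w}=\lambda_u\lambda_v\lambda_w-\lambda'\bigl(\Omega_{u\star v,\,w}+\Omega_{uv}\lambda_w\bigr).
\]
The left side is symmetric in $u$ and $w$ by closed WDVV. The series $\lambda'$ is not a zero divisor in $Q((s))$, since its leading coefficient is $-\tau^2/2$. So the expression in parentheses is symmetric in $u$ and $w$.
\end{proof}

\section{The period formula}\label{sec:period}

\subsection{The closed series}

\begin{lm}\label{lm:closed}
The sequence $(P_k)_{k\ge0}$ is the unique sequence in $Q$ with $P_0=\tau$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\partial_u\partial_vP_{k+1}=\partial_{u\star v}P_k$ for constant even $u,v$;
\item $\partial_\omega P_k=E_\omega P_k$;
\item for $k\ge1$, the coefficient of $T^{\beta_0}$ in $P_k$ has no terms of order less than two in $t$.
\end{enumerate}
\end{lm}
\begin{proof}
We use the string, divisor and topological recursion relations~\cite[Chapter~10]{CK}. The string equation gives $\partial_u\partial_vP_{k+1}=\langle\!\langle\psi^kp,u,v\rangle\!\rangle$. For $k=0$ this is $\int_Lu\star v=\partial_{u\star v}\tau$. For $k\ge1$, topological recursion identifies it with $\langle\!\langle\psi^{k-1}p,u\star v\rangle\!\rangle=\partial_{u\star v}P_k$. This proves~(i). The correction terms in the divisor equation contain $[\omega]\smile p$, which vanishes because $L$ is Lagrangian. This proves~(ii). The coefficient of $T^{\beta_0}$ in $P_k$ is $\int_L\gamma^{k+1}/(k+1)!$, which gives~(iii).

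Suppose two such sequences agree at the index $k$. By~(i), their difference at the index $k+1$ has the form $\kappa+\sum_j\kappa_jt_j$ with $\kappa,\kappa_j\in\Lambda$. By~(iii), these coefficients have positive energy. By~(ii), $E_\omega\kappa_j=0$ and $E_\omega\kappa=\kappa_1$. Since $E_\omega$ is injective on elements of positive energy, all the coefficients vanish.
\end{proof}

\subsection{Linearization}
The series $\lambda'$ is a unit in $Q^{\ev}[\tau^{-1}]((s))$. In this ring put
\[
 f_u=\frac{\lambda_u}{\lambda'},\qquad
 \nabla_u=\partial_u-f_u\frac d{ds},\qquad
 \partial_\lambda=\frac1{\lambda'}\frac d{ds}.
\]
Thus $\nabla_u$ is differentiation along $u$ with $\lambda$ held fixed, and $\nabla_us=-f_u$.

\begin{lm}\label{lm:linear}
For constant even $u,v$, we have $\nabla_uf_v=-\partial_\lambda f_{u\star v}$.
\end{lm}
\begin{proof}
By~\eqref{eq:wdvv1}, $\Omega_{uv}=\lambda_uf_v-f_{u\star v}$. Differentiating in $s$ gives
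\[
 \partial_u\lambda_v=\lambda_u'f_v+\lambda_uf_v'-f_{u\star v}'.
\]
On the other hand, $\partial_u\lambda_v=\partial_u(\lambda'f_v)=\lambda_u'f_v+\lambda'\,\partial_uf_v$. Subtract and divide by $\lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Put $z=\lambda^{-1/2}$ and $\hat s=2s/\tau$. By~\eqref{eq:expansion}, $\lambda\in\hat s^{-2}+Q[[\hat s^2]]$. So $z\in\hat s+\hat s^3Q[[\hat s^2]]$, and inverting gives $\hat s\in z+z^3Q[[z^2]]$. We may therefore write
\begin{equation}\label{eq:inverse}
 s=\frac12\sum_{k\ge0}(\half)_k\,\widetilde P_k\,z^{2k+1},\qquad \widetilde P_0=\tau,\quad \widetilde P_k\in\tau Q .
\end{equation}
We show that the $\widetilde P_k$ satisfy the conditions of Lemma~\ref{lm:closed}.

Since $\nabla_uz=0$, the operator $\nabla_u$ acts on~\eqref{eq:inverse} by differentiating the coefficients. Moreover, $-\partial_\lambda z^{2k+1}=(k+\half)z^{2k+3}$. By Lemma~\ref{lm:linear},
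\[
 \nabla_u\nabla_vs=-\nabla_uf_v=\partial_\lambda f_{u\star v}=-\partial_\lambda\nabla_{u\star v}s .
\]
Comparing coefficients of $z^{2k+3}$ gives~(i).

By Lemma~\ref{lm:derivatives}, the derivation $\partial_\omega-E_\omega$ kills $\lambda$, and hence $z$. It also kills $s$. So it kills each $\widetilde P_k$, which gives~(ii).

Since $|\lambda|=2$ and $|s|=1-n$, the element $\widetilde P_k$ is homogeneous of degree $2k+2-n$. It is divisible by $\tau$, so a term of zero energy and of order less than two would be a real multiple of $\tau$. Such a term has degree $2-n$ and cannot occur for $k\ge1$. This gives~(iii).

Hence $\widetilde P_k=P_k$ and $s=\mathcal P(z)$. Squaring gives
\[
 \frac{4s^2}{\tau^2}=z^2+\frac{P_1}{\tau}z^4+O(z^6),
\]
so $\lambda=\tau^2/4s^2+P_1/\tau+O(s^2)$. For $j\ge1$, Lagrange inversion gives
\[
 \frac{\Omega_{2j+1}}{(2j)!}=[s^{2j}]z^{-2}=-\frac1j\,[z^{2j+2}]\Bigl(\frac z{\mathcal P(z)}\Bigr)^{2j},
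\]
which is~\eqref{eq:lagrange}.
\end{proof}

\section{The characters}\label{sec:character}

Consider the substitution
\[
 \iota:Q[[r]][y]\longrightarrow Q((s^2)),\qquad r\mapsto s^2,\qquad y\mapsto\frac\tau{2s^2}.
\]
From the definition of $F$,
\begin{equation}\label{eq:iota}
 \iota(\partial_uF)=\lambda_u,\qquad \iota(F_r)=\frac{\lambda'}{2s},\qquad F_y=\tau-2ry .
\end{equation}

\begin{lm}\label{lm:kernel}
The kernel of $\iota$ is generated by $F_y$.
\end{lm}
\begin{proof}
Clearly $\iota(F_y)=0$. Let $g=\sum_{j\le m}g_jy^j$ lie in the kernel. If $m=0$, then $g=0$. Otherwise $\sum_jg_j\tau^j(2r)^{m-j}=0$, so $r$ divides $g_m\tau^m$. Since $\tau$ is not a zero divisor in $Q$, it follows that $r$ divides $g_m$. Adding a multiple of $F_y$ lowers the degree of $g$ in $y$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:character}]
(a) Since $\Omega$ is odd in $s$ with a simple pole, $2s\Omega_{uv}$ is a power series in $r=s^2$. By~\eqref{eq:wdvv1} and~\eqref{eq:iota}, the element
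\[
 \partial_uF\cdot\partial_vF-\partial_{u\star v}F-2s\Omega_{uv}\cdot F_r
\]
lies in the kernel of $\iota$. By Lemma~\ref{lm:kernel}, it is a multiple of $F_y$. So $\ks$ is multiplicative. It is unital because $\lambda_1=1$, by~\ref{Q:divisor} and~\eqref{eq:d3}.

(b) The restriction of $TX$ to $L$ is the complexification of $TL$, so $c_1(TX)\smile p=0$ in real cohomology. By the divisor equation, $\partial_{c_1(TX)}$ acts on each $P_k$ as the derivation $T^\beta\mapsto\half\mu_L(\beta)T^\beta$. By Theorem~\ref{thm:period}, the same is true for each $\Omega_k$. So $\partial_E$ multiplies $\tau$ and each $\Omega_k$ by half its degree. Since $F$ is homogeneous of degree two,
\[
 \partial_EF+(1-n)\,rF_r+\tfrac n2\,yF_y=F .
\]

(c) At $t=0$ and $r=0$, we have $F_y=0$ and $F_r=y_0^2-y^2$. At the critical points $(0,\pm y_0)$, the Hessian determinant of $F$ is the unit $-4y_0^2$. The formal implicit function theorem gives unique critical points $(r_\pm(t),y_\pm(t))$ over $\Lambda'[[t]]$ through them. Since $r_\pm(0)=0$, evaluation at these points is defined on $\Jac(F)$. At $t=0$, the values of the two characters on $\Delta_N$ differ by $2y_0$.

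(d) Let $Q_0=Q/(\tau)$. Setting $\tau=r=0$ in part (a) gives a homomorphism
\[
 U\otimes Q_0\longrightarrow Q_0[y]/(y^2-\half\Omega_3),\qquad u\longmapsto\partial_u\Omega_1+y\int_Lu .
\]
Write $\kappa=\partial_p\Omega_1|_{\tau=0}$, so that $p\mapsto\kappa+\chi y$ and $\alpha\mapsto D$. Since $\chi^2=4$, the relation $p\star p=\alpha+ap$ becomes
\[
 \kappa^2+2\Omega_3+2\kappa\chi y=D+a\kappa+a\chi y .
\]
The target is free over $Q_0$ on $1$ and $y$. So $a=2\kappa$ and $2\Omega_3=D+a^2/4$.
\end{proof}

The proof of (d) also shows that, at $\tau=0$, the restriction of $\ks$ to classes with zero integral over $L$, followed by $r=0$, is the boundary character $u\mapsto\partial_u\Omega_1$ of~\cite[Theorem~1.3]{Kos}.

\section{The even-dimensional quadric}\label{sec:quadric}

Let $(X,L)$ be the pair of Section~\ref{sssec:quadric}, and take $U=H^*(X;\R)$.

\subsection{The first invariant}
In this subsection and the next, functions are evaluated at $t=0$ after any derivatives are taken. Since $|\lambda|=2$, a monomial $q^ds^{2j}$ in $\lambda$ satisfies $nd-(n-1)j=1$. Hence
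\begin{equation}\label{eq:degrees}
 d=1+(n-1)m,\qquad j=1+nm,\qquad m\ge0 .
\end{equation}

The element $\partial_h\Omega_1\in\R[[q]]$ has degree two, so it vanishes. Applying the boundary character to $h\star h^{n-1}=h^n+2q$ gives $\partial_{h^n}\Omega_1=-2q$. By~\eqref{eq:small}, we then have $a=0$ and $D=4\varepsilon q$. So Theorem~\ref{thm:character}(d) gives
\begin{equation}\label{eq:seed}
 \Omega_3=2\varepsilon q .
\end{equation}
This recovers, with its sign, the value $\ogw_{1,3}=2(-1)^{n/2+1}$ that is found in~\cite{Kos} by orienting a moduli space of conics.

\subsection{The hypergeometric equation}
By~\eqref{eq:degrees} and~\eqref{eq:seed}, there is a unique series $\xi=s+\cdots$ with $\lambda=\varepsilon q\xi^2$. Its inverse has the form
\begin{equation}\label{eq:ansatz}
 s=\sum_{m\ge0}a_mw_m,\qquad w_m=q^{(n-1)m}\xi^{2nm+1},\qquad a_0=1,\quad a_m\in\R .
\end{equation}

\begin{lm}\label{lm:coefficients}
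We have
\[
 a_m=\frac{(\half)_m^{\,n+1}}{4^m\,m!\,(\frac32)_{nm}} .
\]
\end{lm}
\begin{proof}
Work in $\R((q))((s))=\R((q))((\xi))$. By Lemma~\ref{lm:derivatives}, $\partial_h$ acts on $\Omega$ and its derivatives as $q\,\partial/\partial q$. Let $\theta$ be the derivation $q\,\partial/\partial q$ taken with $\lambda$ held fixed. It commutes with $\partial_\lambda$. Write $f_j=f_{h^j}$.

After clearing powers of $\lambda'$, the identity of Lemma~\ref{lm:linear} may be restricted to $t=0$, where $\lambda'\ne0$. With $u=h$ and~\eqref{eq:small}, it gives
\[
 \theta f_j=-\partial_\lambda f_{j+1}\quad(j\le n-2),\qquad
 \theta f_{n-1}=-\partial_\lambda(f_n+2qf_0),\qquad
 \theta f_n=-2q\,\partial_\lambda f_1 .
\]
Since $n$ is even, the first two relations give $\theta^nf_0=\partial_\lambda^n(f_n+2qf_0)$. Apply $\theta$, and use the last relation and $-\partial_\lambda f_1=\theta f_0$. The result is
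\[
 \theta^{n+1}f_0=2q\,\partial_\lambda^n(2\theta+1)f_0 .
\]
Now $f_0=1/\lambda'=\partial_\lambda s$, and $\partial_\lambda=(2\varepsilon q\xi)^{-1}\partial/\partial\xi$ is injective on series that are odd in $\xi$. Hence
\[
 \theta^{n+1}s=2q\,\partial_\lambda^n(2\theta+1)s .
\]
Since $\theta\xi=-\xi/2$, we have
\[
 \theta w_m=-(m+\half)w_m,\qquad q\,\partial_\lambda^nw_{m+1}=(nm+\tfrac32)_n\,w_m .
\]
In particular $(2\theta+1)w_0=0$. Comparing coefficients of $w_m$ gives
\[
 (m+\half)^{n+1}a_m=4(m+1)(nm+\tfrac32)_n\,a_{m+1}.\qedhere
\]
\end{proof}

\subsection{The invariants and the characters}

\begin{proof}[Proof of Theorem~\ref{thm:quadric}]
We have $(\half)_m=(2m-1)!!/2^m$ and $(\frac32)_{k}=(2k+1)!/(4^kk!)$. So Lemma~\ref{lm:coefficients} gives
\[
 (2nm+1)!\,a_m=2^{(n-3)m}\bigl((2m-1)!!\bigr)^{n+1}\frac{(nm)!}{m!}.
\]
Setting $q=1$ in~\eqref{eq:ansatz} gives $s=S_n(\xi)$ and $\lambda=\varepsilon S_n^{-1}(s)^2$. Together with~\eqref{eq:ogw} and~\eqref{eq:degrees}, this proves the formula and the vanishing statement.

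The numbers $(2nm+1)!\,a_m$ are integers. This is clear for $n\ge4$, and for $n=2$ they equal $((2m-1)!!)^4$. So $S_n'(0)=1$ and all derivatives of $S_n$ at zero are integers. By the chain rule, the same holds for $V=S_n^{-1}$. Since $(V^2)'=2VV'$, all derivatives of $V^2$ at zero are even integers.

For the characters, we restore the bulk variables. Since $\lambda_1=1$, the series $F-t_0$ does not involve $t_0$, and the other coordinates have degree at most zero. The degree of $\Omega_{2j+1}$ is $2+2j(n-1)$. So every monomial in $F-t_0-\tau y+ry^2$ that contains exactly $q^dr^j$ satisfies $2nd\ge2+2j(n-1)$, and hence $2d\ge j+1$. Substituting $r=\tilde r/\zeta$ and $y=\zeta\tilde y$, we obtain
\[
 F=t_0+\zeta\widetilde F,\qquad \widetilde F\in\Lambda[\zeta][[t,\tilde r]][\tilde y],\qquad
 \widetilde F|_{t=0}=\tilde r-\tilde r\tilde y^2+O(\tilde r^2).
\]
The critical points $(0,\pm1)$ of $\widetilde F|_{t=0}$ have Hessian determinant $-4$. So they extend to critical points over $Q[\zeta]$, and the values of $\partial_uF$ at them lie in $Q[\zeta]$.
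\end{proof}

\begin{ex}
Theorem~\ref{thm:period} gives an independent check in the case $n=2$. Let $X=\CP^1\times\CP^1$ and $\gamma=tp$, so that $\tau=-2t$. The small $J$-function of $X$ gives $P_1=P_3=0$ and
\[
 P_2=4q(\sinh t-t\cosh t),\qquad P_4=q^2\bigl(\tfrac32\sinh2t-t\cosh2t-2t\bigr).
\]
Formula~\eqref{eq:lagrange} reads
\[
 \Omega_3=\frac{12P_2}{\tau^3},\qquad
 \Omega_7=\frac{15360}{\tau^6}\Bigl(\frac{315}8\,\frac{P_4}\tau-\frac{189}{16}\,\frac{P_2^2}{\tau^2}\Bigr).
\]
Inside the parentheses the terms of order $t^4$ cancel, and the remainder is $-q^2t^6/20+O(t^8)$. At $t=0$ we obtain $\Omega_3=2q$ and $\Omega_7=-12q^2$, as in Theorem~\ref{thm:quadric}.
\end{ex}

\appendix

\section{Convergence}\label{app:convergence}

The boundary variable has valuation zero, so the insertion sums need an argument. We use the degree bound that underlies the notion of pseudo-completeness in~\cite{KS}.

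\begin{lm}
Let $b\in A^*(L)\otimes R$ satisfy $b\equiv xs\pmod\mI$ for an $n$-form $x$. Fix an operation, ordinary or geodesic, fix its inputs, and fix $C>0$. Modulo terms of valuation greater than $C$, only finitely many terms of the sum defining the deformed operation are nonzero.
\end{lm}
\begin{proof}
Modulo such terms, each of $b-xs$, $\gamma$, and the fixed inputs is a finite sum of forms with monomial coefficients. Only finitely many curve classes contribute. Since $b-xs$ and $\gamma$ have positive valuation, the number of their insertions is bounded. Once these data are fixed, each additional insertion of $xs$ raises the degree of the output, before coefficients are included, by $n-1\ge1$. The output is a form on $L$ or a number, so its degree is bounded. Hence the number of insertions of $xs$ is bounded too.
\end{proof}

No operation lowers valuation, so the lemma applies to compositions and pairings as well. The insertion sums can therefore be rearranged freely. The derivations $\E$ and $E_\omega$ do not lower valuation, and $\partial_u$ lowers it by at most one. So they can be applied term by term.

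\end{document}
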